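\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\NP}{{\sf NP}}
\newcommand{\PP}{{\sf P}}
\newcommand{\MC}{{\sc Matching Cut}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\dia}{\hfill{$\diamond$}}
\newtheorem{observation}{Observation}
\newtheorem{open}{Open Problem}

\title{A Dichotomy for Matching Cut on\\ Graphs Without Long Induced Claws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \MC{} problem asks if a connected graph can be disconnected by deleting a matching. Its complexity for $H$-free graphs is open only when every component of $H$ is a path or a subdivided claw, that is, when $H$ is an induced subgraph of some $sS_{t,t,t}$, the disjoint union of $s$ claws with legs of length~$t$. We classify the problem for $sS_{t,t,t}$-free graphs for all $s$ and $t$. It is solvable in $n^{O(\log n)}$ time if $s=1$ and $t\leq 3$, in polynomial time if $s=2$ and $t=1$, and it is \NP-complete in all other cases. Our hardness results also reduce the classification for a single forbidden graph to finitely many cases. Finally, we show that no dichotomy exists for finite sets of forbidden graphs unless $\PP=\NP$: every non-trivial problem in \NP{} is equivalent to \MC{} on a class defined by finitely many forbidden (induced) subgraphs.
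\end{abstract}

\section{Introduction}\label{s-intro}

Split the vertex set of a connected graph into two non-empty parts. If no two of the edges between the parts share an end-vertex, then these edges form a {\it matching cut}. The notion goes back to Graham~\cite{Gr70}, and Chv\'atal~\cite{Ch84} showed that the following problem is \NP-complete.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\MC\\
{\bf Input:} a connected graph $G$.\\
{\bf Question:} is there a matching cut in $G$?
\end{minipage}}

\medskip
\noindent
A graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to $H$. Building on work of Bonsma~\cite{Bo09} and Feghali~\cite{Fe23}, Lucke, Paulusma and Ries~\cite{LPR22} began to classify \MC{} for $H$-free graphs and asked for the classification to be completed. We write $P_r$ for the $r$-vertex path and $S_{h,i,j}$ for the {\it subdivided claw}, the tree formed by three paths ({\it legs}) of lengths $h$, $i$ and $j$ with a common end. Thus $S_{1,1,1}$ is the {\it claw} $K_{1,3}$. We write $+$ for disjoint union, $sH$ for $s$ disjoint copies of $H$, and $\ssi$ for the induced subgraph relation. The known results are as follows; the algorithms for $P_8$, $P_4+P_6$ and $S_{1,1,3}$ are due to Lucke, Marchand and Olbrich~\cite{LMO}.

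\begin{theorem}[\cite{Ch84,FLPR25,LL26,LMO,LPR22,LPR23}]\label{t-known}
\MC{} for $H$-free graphs is polynomial-time solvable if $H\ssi sP_3+H'$ for some $s\geq 0$ and $H'\in\{P_8,P_4+P_6,S_{1,1,3}\}$. It is \NP-complete if some component of $H$ is neither a path nor a subdivided claw, or if $H$ contains an induced $3P_5$, $2P_7$ or $P_{14}$.
\end{theorem}

\noindent
So every open case is an induced subgraph of some $sS_{t,t,t}$. For {\sc Maximum Weight Independent Set}, forbidding any one of these graphs gives a quasi-polynomial algorithm~\cite{GLMPPR}. For \MC{} there has to be a threshold, since the claw-free case is easy~\cite{Bo09} while $S_{5,5,5}$ contains $3P_5$. Its location was unknown, and even the cases $S_{1,2,2}$ and $2K_{1,3}$ were open.

\subsection*{Our Results}

Our main result determines the threshold in both parameters.

\begin{theorem}\label{t-main}
For integers $s,t\geq 1$, \MC{} for $n$-vertex $sS_{t,t,t}$-free graphs is
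\begin{itemize}
\item solvable in $n^{O(\log n)}$ time if $s=1$ and $t\leq 3$,
\item polynomial-time solvable if $s=2$ and $t=1$, and
\item \NP-complete otherwise.
\end{itemize}
\end{theorem}

\noindent
Most of the work goes into the algorithm for $S_{3,3,3}$-free graphs. Its running time is quasi-polynomial and we do not know how to make it polynomial. It does rule out \NP-completeness, unless all of \NP{} can be solved in quasi-polynomial time.

The algorithm colours the neighbourhoods of a few vertices so that the rest of the graph falls into smaller pieces. These pieces are not independent, because a coloured vertex may have only one neighbour of the other colour and several pieces can compete for it. For $S_{4,4,4}$-free graphs this competition is \NP-hard. For $S_{3,3,3}$-free graphs we show that each complicated piece splits off as a separate instance, and that the competition among the other pieces reduces to {\sc $2$-Satisfiability}. We collect our tools in Sections~\ref{s-pre} and~\ref{s-aux} and give both algorithms in Section~\ref{s-alg}.

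We prove the hardness results in Section~\ref{s-hard}. It was observed in~\cite{LPR22} that only finitely many {\it connected} graphs $H$ are unresolved. We can remove the connectivity assumption.

\begin{corollary}\label{c-finite}
There is a finite set $\mathcal F$ of graphs such that, for every graph $H$, \MC{} for $H$-free graphs is \NP-complete or polynomially equivalent to \MC{} for $H'$-free graphs for some $H'\in\mathcal F$.
\end{corollary}

\noindent
One would next like to forbid a finite set $\HH$ of graphs, as induced subgraphs ({\it $\HH$-free}) or as subgraphs ({\it $\HH$-subgraph-free}). In the subgraph setting, the perfect and maximum versions of the problem have full dichotomies~\cite{FLPR25,LLPR}, and there are partial results for \MC~\cite{JMPPSV}. In Section~\ref{s-rich} we show that \MC{} behaves very differently from its two variants. A related question for digraph homomorphisms was raised in~\cite{GM25}.

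\begin{theorem}\label{t-rich}
For every $L\in\NP$ with $\emptyset\neq L\neq\{0,1\}^*$, there is a finite set $\HH$ such that \MC{} for $\HH$-subgraph-free graphs is equivalent to $L$ under polynomial-time many-one reductions. The same holds for $\HH$-free graphs.
\end{theorem}

\noindent
If $\PP\neq\NP$, then by Ladner's theorem~\cite{La75} some of these restrictions are neither in \PP{} nor \NP-complete. We list open problems in Section~\ref{s-con}.

\section{Preliminaries}\label{s-pre}

Let $G=(V,E)$ be a graph and $S\subseteq V$. The set $N(S)$ consists of the vertices outside $S$ with a neighbour in $S$, and $N[S]=S\cup N(S)$. We call $S$ {\it connected} if the induced subgraph $G[S]$ is connected. Two disjoint sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is.

All colourings use the colours red and blue. A {\it partner} of a vertex is a neighbour of the other colour. A colouring is {\it admissible} if no vertex has two partners, and {\it valid} if in addition both colours occur. Triangles are monochromatic in every admissible colouring. The bichromatic edges of a valid colouring form a matching cut. Conversely, every matching cut contains an inclusion-wise minimal edge cut, and both sides of such a cut are connected. This gives the following well-known fact.

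\begin{observation}\label{o-bond}
A connected graph has a matching cut if and only if it has a valid colouring. In that case it has one in which both colour classes are connected.
\end{observation}

\section{Auxiliary Results}\label{s-aux}

The first lemma and the propagation rules after it are variants of tools of Le and Le~\cite{LL19}; see also~\cite{LMO,LPR22}.

\begin{lemma}\label{l-2sat}
Let $f$ be a partial colouring of a graph. The admissible extensions of~$f$ in which every component of the uncoloured part is monochromatic are the solutions of a $2$-CNF formula that can be computed in polynomial time.
\end{lemma}

\begin{proof}
Use one variable per vertex, fix the precoloured ones, and equate adjacent uncoloured vertices. A precoloured vertex gives one binary clause for each pair of its neighbours. An uncoloured vertex can only have precoloured partners, so it gives unit clauses. \qed
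\end{proof}

\noindent
Our algorithms check every colouring before they return it. For the analysis we may therefore fix a valid colouring $\varphi$ of the input graph $G$ with connected colour classes. To {\it guess} a piece of information about $\varphi$ means to try all of the polynomially many options. We analyse only the correct guesses. Other branches are abandoned once they exceed the bounds that we prove.

We maintain a partial colouring $g$ that agrees with $\varphi$. We keep it closed under {\it propagation}: an uncoloured vertex receives colour $c$ if it has two neighbours of colour~$c$, or has a neighbour of colour~$c$ with a coloured partner, or lies in a triangle with a vertex of colour~$c$. In particular, an uncoloured vertex has at most one neighbour of each colour.

To {\it expose} a vertex $v$, we guess its colour and its partner (if any), colour $N[v]$ and propagate. We always begin by guessing a bichromatic edge and exposing its ends, which we call the red and the blue {\it root}. To {\it pick} a set $U$ of at most three uncoloured vertices, we expose the vertices of $U$ and the at most six vertices of $N(U)$ that were coloured beforehand.

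\begin{lemma}\label{l-pick}
Every vertex of $G$ lies in $N[U]$ for at most two picked sets $U$.
\end{lemma}

\begin{proof}
Let $v\in N[U]\cap N[U']$, where $U$ is picked first. Then $v$ is already coloured when $U'$ is picked, so $v\in N(U')$ and $v$ is exposed at that point. From then on $N[v]$ is coloured and meets no further picked set. \qed
\end{proof}

\noindent
We next need a notion of Chudnovsky and Seymour~\cite{CS10}. An {\it extended strip decomposition} of $G$ consists of a graph $D$, a partition of $V$ into possibly empty sets $\eta(x)$, $\eta(xy)$, $\eta(xyz)$ indexed by the nodes, edges and triangles of $D$, and non-empty sets $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$ for each edge $xy$. The set $\eta(xy,x)$ must be complete to $\eta(xz,x)$ whenever $y\neq z$. Every other edge between two parts must join $\eta(x)$ to some $\eta(xy,x)$, or $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$ for a side $xy$ of the triangle. The only {\it particles} that we need are the sets $\eta(x)$ and, for each edge $xy$, the set $\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_z\eta(xyz)$.

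For $Z\subseteq V$, we say that a set $X$ {\it splits} $Z$ if no component of $G-N[X]$ contains more than $0.99|Z|$ vertices of $Z$.

\begin{theorem}[\cite{BMNP,GLMPPR}]\label{t-esd}
Let $t$ be fixed. Given an $S_{t,t,t}$-free graph $G$ and $Z\subseteq V$, one can find in polynomial time either a set of $O(1)$ vertices that splits $Z$, or an extended strip decomposition of $G$ in which every particle contains at most $|Z|/2$ vertices of $Z$.
\end{theorem}

\noindent
Gartland et al.~\cite{GLMPPR} state this with $O(\log n)$ vertices. They start from such a decomposition of $G-N[X_0]$ and put the vertices of $N[X_0]$ back one at a time. Each step either succeeds or gives $O(1)$ vertices that split $Z$ together with $X_0$. Bourneuf et al.~\cite{BMNP} showed that one can take $|X_0|\leq 3t+11$. With the logarithmic bound alone, our algorithm would run in $n^{O(\log^2 n)}$ time.

\begin{lemma}\label{l-junction}
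Given a connected $S_{3,3,3}$-free graph $G$ and a non-empty set $Z\subseteq V$, one can find in polynomial time either a set of $O(1)$ vertices that splits $Z$, or a partition of $V$ into \emph{strips} and \emph{pockets} together with disjoint sets called \emph{junctions}, such that
\begin{itemize}
\item[(i)] every strip and every pocket contains at most $0.99|Z|$ vertices of $Z$;
\item[(ii)] every junction is monochromatic in every admissible colouring of $G$;
\item[(iii)] every strip meets at most two junctions, and every edge between two strips lies inside a junction;
\item[(iv)] every pocket meets no junction, and its neighbourhood lies inside a junction.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that Theorem~\ref{t-esd} returns a decomposition. As $G$ is connected, isolated nodes of $D$ have empty sets and can be ignored. Put $J_x=\bigcup_y\eta(xy,x)$. Call $x$ {\it big} if it has degree at least~$3$. In that case $J_x$ is spanned by a complete multipartite graph with at least three classes, so it is always monochromatic. We obtain the junctions from the sets $J_x$ with $x$ big by merging sets that intersect.

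The edges of $D$ partition into {\it threads}, the maximal paths or cycles $x_0x_1\cdots x_\ell$ whose inner nodes have degree~$2$. The strip of a thread contains $\eta(e)$ for its edges $e$ and $\eta(x)$ for its nodes $x$ that are not big. A triangle $xyz$ with at most one big node is a thread, and we add $\eta(xyz)$ to its strip. If only $x$ and $y$ are big and $\eta(xy,x)\cap\eta(xy,y)=\emptyset$, we add $\eta(xyz)$ to the strip of the thread $xzy$. All remaining non-empty sets $\eta(x)$ and $\eta(xyz)$ are pockets. A vertex of $\eta(xy,x)\cap\eta(xy,y)$ with $x,y$ big causes $J_x$ and $J_y$ to be merged, so (ii)--(iv) hold. Pockets satisfy~(i).

Suppose that the strip $T$ of the thread $x_0\cdots x_\ell$ violates~(i). If $\ell\leq 3$, select all nodes of the thread. Otherwise $T$ contains no triangle set. Order its sets along the thread, choose $i$ such that the sets before $\eta(x_{i-1}x_i)$ and the sets after it each contain at most $|Z|/2$ vertices of $Z$ in total, and select $x_0,x_{i-1},x_i,x_\ell$. For each selected node $x$ of degree at least~$2$, two vertices dominate $J_x$. Let $X$ consist of these at most eight vertices. A component of $G-N[X]$ lies outside $T$, or inside a particle, or inside $T$ on one side of $\eta(x_{i-1}x_i)$. Hence $X$ splits $Z$. \qed
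\end{proof}

\section{The Algorithms of Theorem~\ref{t-main}}\label{s-alg}

We start with the simpler algorithm, which shows how Lemma~\ref{l-pick} is used.

\begin{theorem}\label{t-two}
\MC{} is polynomial-time solvable for $2K_{1,3}$-free graphs.
\end{theorem}

\begin{proof}
We proceed in rounds. If no red vertex has two uncoloured neighbours, then colouring all uncoloured vertices blue gives a valid colouring, and we stop. We do the same with the colours exchanged.

Next suppose that no induced claw has its centre and two of its leaves uncoloured. A colouring is admissible if and only if all triangles are monochromatic and, for each path $xuy$ with neither edge in a triangle, $x$ and $y$ are not both partners of $u$. The latter is a $2$-CNF condition unless $x,u,y$ are all uncoloured. In that case $u$ has degree~$2$, as a third neighbour would complete a claw. We drop these conditions and solve the remaining formula. While some vertex of degree~$2$ has two partners, we change its colour. This only removes bichromatic edges, so we end with a valid colouring.

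Otherwise we take such a claw, pick its centre and two uncoloured leaves, expose its third leaf and start a new round.

Suppose that we have picked $U_1,\ldots,U_{13}$, with third leaves $w_1,\ldots,w_{13}$, and that the next round does not stop. The $w_i$ are distinct, as an exposed vertex has no uncoloured neighbour. Some red vertex $r$ has two uncoloured neighbours. Every coloured vertex has a coloured neighbour, and by propagation such a neighbour $r'$ of $r$ is red and completes an induced claw with centre~$r$. Likewise there is an induced claw with a blue centre $b$, a blue leaf $b'$ and two uncoloured leaves. By Lemma~\ref{l-pick}, for some $i$ none of $r,r',b,b'$ lies in $N[U_i]$ or is the partner of $w_i$. Say $w_i$ is blue. Then the claw $U_i\cup\{w_i\}$ is anticomplete to the claw at $r$, a contradiction. So we make only a constant number of guesses. \qed
\end{proof}

\noindent
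In the rest of this section, $G$ is a connected $S_{3,3,3}$-free graph.

\subsection{Frames}

We build a set $Y$ of exposed vertices that provides its relevant neighbours with one leg of an $S_{3,3,3}$. Put $\sigma=31$ and $\lambda=3(\sigma+1)$. Distances and shortest paths {\it in colour $c$} refer to the subgraph induced by the $\varphi$-class of $c$. The colour $c$ is {\it wide} if some vertex has distance at least $4\lambda$ from the root in colour~$c$, and {\it narrow} otherwise. We guess which case holds for each colour.

Some vertices of $Y$ are {\it hubs}. To make $h$ a hub, we add it to $Y$ and expose it. We then try $24$ times to find a path $haz$ with $z$ uncoloured, and each time we pick $\{z\}$. By propagation $a$ has the colour of $h$. Picking $\{z\}$ exposes $a$, so the vertices $a$ are distinct. If all $24$ attempts succeed, we call $h$ {\it rich}, call the paths $haz$ its {\it spokes}, and add their middle vertices to $Y$. Otherwise no neighbour of $h$ has an uncoloured neighbour from now on.

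\medskip
\noindent
{\bf Initial phase.} For each narrow colour $c$ we do the following $900$ times. Consider the uncoloured vertices that have an uncoloured neighbour and have colour $c$ under $\varphi$. If there is none (which we guess), then every uncoloured component is monochromatic under $\varphi$, and Lemma~\ref{l-2sat} solves the instance. Otherwise, guess such a vertex $z$ closest to the root in colour~$c$, and a shortest path $P$ in colour~$c$ from the root to $z$. Let $z'$ be an uncoloured neighbour of $z$. By the choice of $z$, we have $z'\notin P$, and every vertex of $P-z$ adjacent to $z$ or $z'$ is coloured. By propagation, no vertex of $P-z$ is adjacent to both. We pick $\{z,z'\}$ and make the vertices of $P-z$ hubs. We call $\{z,z'\}$ an {\it anchor} with {\it stem} $P-z$.

\medskip
\noindent
{\bf Installing a vertex.} To {\it install} a vertex $x$, we guess its colour $c$ and a shortest path in colour $c$ that starts at $x$. If $c$ is narrow, the path must end at the root. If $c$ is wide, it must have length $2\lambda$; such a path exists by the triangle inequality. We make all vertices of the path hubs. This takes a constant number of guesses.

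\medskip
\noindent
A {\it frame} is a pair $(Y,g)$ obtained by the initial phase and any number of installations, with correct guesses. A {\it port} is a vertex of $N(Y)$ with a neighbour that is uncoloured under $g$. A port is coloured and has no coloured partner, so it has the same colour as its neighbours in $Y$. Each of these neighbours is a rich hub or the middle vertex of a spoke.

\begin{lemma}\label{l-tail}
Let $p$ be a port and $S$ a set of at most $\sigma$ vertices. There is an induced path $pq_1\cdots q_\ell$ with $\ell\geq 3$ such that
\begin{itemize}
\item[(i)] each $q_i$ lies outside $N[S]$, or lies in $Y$ and has the colour of $p$;
\item[(ii)] none of $q_{\ell-2},q_{\ell-1},q_\ell$ is the partner of a vertex of $S$ under $\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Say $p$ is red. Let $Y'$ consist of $p$ and the red vertices of $Y$, and let $S'$ be the set of partners of vertices of $S$. In $G[Y']$, the vertex $p$ is within distance~$2$ of a hub.

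If red is wide, this hub lies on a red shortest path of length $2\lambda$ inside $Y'$. One end of this path has red distance at least $\lambda$ from $p$. A shortest path from $p$ to that end in $G[Y']$ contains $\sigma+1$ disjoint triples of consecutive vertices after~$p$. One of the triples avoids $S'$, and we end the path there.

If red is narrow, $G[Y']$ contains a path $P$ from $p$ to the root with at most $4\lambda+2$ vertices. The set $V(P)\cup S\cup S'$ has at most $448$ vertices. By Lemma~\ref{l-pick}, it avoids $N[U]$ for one of the $900$ red anchors $U$. Take a shortest path from $p$ to $U$ in the subgraph induced by $P$, $U$ and the stem of $U$. Its penultimate vertex is not on $P$, so it is on the stem and has only one neighbour in $U$. Appending the other vertex of $U$ therefore gives an induced path. Its last three vertices lie in $N[U]$, and $U$ avoids $N[S]$. \qed
\end{proof}

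\noindent
Let $K$ be a connected set and $p\in N(K)$. We say that $p$ is {\it long for $K$} if there is an induced path $pd_1d_2d_3$ with $d_1,d_2,d_3\in K$, and {\it short for $K$} otherwise. The next lemma is the key structural fact.

\begin{lemma}\label{l-key}
Let $K,K'\subseteq V\setminus N[Y]$ be anticomplete connected sets. Let $p$ be a port in $N(K)\cap N(K')$ that is long for $K$. Then
\begin{itemize}
\item[(a)] $p$ is short for $K'$, and
\item[(b)] every port in $N(K')$ whose colour differs from that of $p$ belongs to $N(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Say $p$ is red, and let $pd_1d_2d_3$ be an induced path with $D=\{d_1,d_2,d_3\}\subseteq K$. If $K'$ contains a second such leg $D'$, then Lemma~\ref{l-tail} with $S=D\cup D'$ gives a third leg $q_1q_2q_3$ of an induced $S_{3,3,3}$ with centre~$p$. This proves~(a).

For (b), let $p'$ be a blue port in $N(K')\setminus N(K)$. Ports have no coloured partners, so $p'$ is adjacent neither to $p$ nor to a red vertex of $Y$. Take a shortest path from $p$ to $p'$ through $K'$. By (a), it has one or two inner vertices. If it has two, it is a second leg at $p$, and we obtain an induced $S_{3,3,3}$ as before. So let the path be $pzp'$.

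Let $y\in Y$ be a neighbour of $p'$. Let $h$ be a rich hub such that $y=h$ or $y$ is the middle vertex of a spoke of $h$, and let $ha_jz_j$ $(1\leq j\leq 24)$ be its spokes. Apply Lemma~\ref{l-tail} to $S=D\cup\{z,p',y,h,a_1,\ldots,a_{24}\}$. Then $Q=d_3d_2d_1pq_1\cdots q_\ell$ is an induced path. The vertices $y$, $h$ and $a_j$ are blue and lie in $Y\cap S$, so they are not on $Q$. If one of them has a neighbour on $Q$, then this neighbour is its partner, and it is some $q_i$ with $i\leq\ell-3$.

If $y$ has no neighbour on $Q$, then $D$, $zp'y$ and $q_1q_2q_3$ are the legs of an induced $S_{3,3,3}$ with centre $p$. So $y$ has a neighbour on $Q$. Let $q_i$ be the neighbour of $h$ on $Q$ if there is one, and the neighbour of $y$ otherwise. Let $M$ be the seven-vertex subpath of $Q$ with middle vertex $q_i$. By Lemma~\ref{l-pick}, at most $16$ of the $z_j$ lie in $N[V(M)\cup\{y\}]$, and at most seven of the $a_j$ have a partner on $M$. Choose $j$ with neither property; note that $a_j\neq y$. If $h$ is adjacent to $q_i$, attach the leg $ha_jz_j$ to $M$. Otherwise attach $ya_jz_j$ if $y$ is adjacent to $a_j$, and $yha_j$ if it is not. In each case we obtain an induced $S_{3,3,3}$ with centre $q_i$, a contradiction. \qed
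\end{proof}

\subsection{Cells}

Fix a frame $(Y,g)$. A {\it task} is a pair $(W,f)$, where $W\subseteq V$ and $f$ is a partial colouring of $W$ that extends $g$ on $W$. A {\it solution} is an admissible colouring of $G[W]$ that extends $f$. The task is {\it correct} if $f$ agrees with $\varphi$.

The {\it cells} of a task are the components of $G[W\setminus N[Y]]$. A cell $K$ is {\it simple} if $f$ colours all of it, or if some vertex of $G$ is short for $K$. Otherwise it is {\it complex}. The {\it size} of a task is the number of uncoloured vertices in its complex cells.

Let $p$ be short for $K$, and put $A=N(p)\cap K$. If $a\in A$ is adjacent to $y$ but not to $y'$, for an edge $yy'$ of $K\setminus A$, then $payy'$ is an induced path. Hence
\begin{equation}\label{e-short}
\begin{minipage}{0.85\textwidth}
\it each component of $K\setminus A$ has a neighbour in $A$ and is complete to each of its neighbours in $A$.
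\end{minipage}
\end{equation}
So for every connected subset of $K$, either $p$ or a vertex of $A$ is short. It follows that if $Y$ or $f$ grows or $W$ shrinks, then every new complex cell lies inside an old one.

From now on, we consider only ports in $W$. A {\it local colouring} of a cell $K$ is an admissible colouring of $G[K\cup(W\cap N[Y])]$ that extends $f$. It {\it uses} the ports that have a partner in $K$. The vertices of $N[Y]$ that are not ports have only coloured neighbours, and ports have no partners in $N[Y]$. Solving a correct task thus means choosing a local colouring for each cell so that no port is used twice.

If some vertex is short for $K$, we fix one, a port if possible. We then consider only local colourings in which all but at most one of its neighbours in $K$ have the same colour. The colouring $\varphi$ satisfies this condition, and for a port the condition is automatic.

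\begin{lemma}\label{l-local}
Let $K$ be a simple cell of a correct task.
\begin{itemize}
\item[(a)] The local colourings of $K$ form the union of the solution sets of $O(n)$ $2$-CNF formulas, computable in polynomial time.
\item[(b)] If a port $p$ is short for $K$, then every local colouring that uses some port of the colour of $p$ also uses $p$.
\item[(c)] If two ports of the same colour are short for $K$, then one formula suffices in~(a).
\end{itemize}
\end{lemma}

\begin{proof}
For (a), we may assume that some vertex is short for $K$. Try all $O(n)$ colourings of the set $A$ of neighbours in $K$ of the fixed short vertex. By~(\ref{e-short}), the components of $K\setminus A$ are monochromatic, so Lemma~\ref{l-2sat} applies.

For (b) and (c), let $p$ be a short red port and $A=N(p)\cap K$. If $p$ is not used, then $A$ is red. A blue vertex of $K$ then has its partner in $A$, so it is not adjacent to a red port. This proves~(b).

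Now let $uv$ be an edge of $K$ with $u$ red and $v$ blue in a local colouring. Then $v\notin A$, and so $u\in A$, as the components of $K\setminus A$ are monochromatic. If there are two short red ports, then $u$ is adjacent to both and has been precoloured by propagation. Thus the uncoloured components of $K$ are always monochromatic, and Lemma~\ref{l-2sat} gives~(c). \qed
\end{proof}

\begin{lemma}\label{l-pack}
Given a correct task, one can compute in polynomial time a correct task for each complex cell $K$, whose size is at most the number of uncoloured vertices of $K$. From any solutions of these tasks, one can compute a solution of the given task in polynomial time.
\end{lemma}

\begin{proof}
Initially all ports are {\it open}. To {\it close} a port $p$ in favour of a cell, we give the colour of $p$ to its neighbours in all other remaining cells. Below, ``port'' means open port, and $\Pi(K)$ is the set of ports in $N(K)$. We apply the following rules to simple cells for as long as possible. They can be tested by Lemma~\ref{l-local}(a).

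\begin{itemize}
\item[{\bf R1.}] If $K$ has a local colouring that uses no port, fix it and discard $K$.
\item[{\bf R2.}] If every local colouring of $K$ uses a port $p$ that is short for $K$, close $p$ in favour of $K$.
\item[{\bf R3.}] Let $K,K'$ be two cells and $p,p'$ two ports such that every local colouring of either cell uses $p$ or $p'$. If $K$ has a local colouring that uses only $p$, and $K'$ has one that uses only $p'$, fix these, close $p$ and $p'$ in favour of $K$ and $K'$, respectively, and discard both cells.
\end{itemize}

\noindent
The discarded cells cannot conflict with the remaining ones, and on the latter the precolouring still agrees with $\varphi$. By R1, R2 and Lemma~\ref{l-local}(b),
\begin{equation}\label{e-both}
\begin{minipage}{0.85\textwidth}
\it if a cell has a short port of colour $c$, then it has a local colouring that uses no port of colour $c$, and it has a port of the other colour.
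\end{minipage}
\end{equation}

A {\it satellite} of $K$ is another cell adjacent to a port that is long for $K$. By Lemma~\ref{l-key}(a), this port is short for the satellite, so satellites are simple. By Lemma~\ref{l-key}(b),
\begin{equation}\label{e-in}
\begin{minipage}{0.85\textwidth}
\it if $\Pi(K')$ contains a red and a blue port that are both long for $K$, then $\Pi(K')\subseteq\Pi(K)$.
\end{minipage}
\end{equation}

Let $K$ be complex, so that all its ports are long. By~(\ref{e-both}) and Lemma~\ref{l-key}(b), each satellite of $K$ shares ports of both colours with $K$, and (\ref{e-in}) applies. So $K$ and its satellites share no port with any other cell. Together with $W\cap N[Y]$ they form the task for $K$. We set these cells aside. It remains to colour the other cells, which are all simple.

Call a cell {\it thin} if it has at most one short port of each colour. While there is an ungrouped thin cell, choose one, say $K$, with $|\Pi(K)|$ maximum. We call $K$ a {\it leader}. Its {\it group} consists of all ungrouped cells $K'$ with $\Pi(K')\subseteq\Pi(K)$, including~$K$. Lemma~\ref{l-local}(c) applies to the cells that are ungrouped at the end.

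A cell {\it hangs on} a port $r$ if $r$ is its only port of that colour and it has a short port of the other colour. By~(\ref{e-both}), it then has a local colouring that uses only~$r$. By R1 and Lemma~\ref{l-local}(b), each of its local colourings that avoids $r$ uses all its short ports of the other colour.

\medskip
\noindent
{\it Claim 1. Let $K'$ be a satellite of a leader $K$ outside the group of $K$. Then the ports of $K'$ that are long for $K$ have one colour, and $K'$ hangs on a short port $r$ of $K$ of the other colour. Moreover, $r$ is not long for any leader.}

\medskip
\noindent
Suppose that these ports have both colours. By~(\ref{e-in}), $K'$ must belong to the group of an earlier leader $K^*$. Then $\Pi(K')\subseteq\Pi(K^*)$, and so $\Pi(K^*)\subseteq\Pi(K)$ by~(\ref{e-in}). The choice of $K^*$ forces equality, which puts $K$ into the group of $K^*$, a contradiction. So these ports are, say, all blue. Let $b$ be one of them. By~(\ref{e-both}), $K'$ has a red port. By Lemma~\ref{l-key}(b), all its red ports belong to $\Pi(K)$, and they are short for $K$. As $K$ is thin, $K'$ hangs on the short red port $r$ of $K$.

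Suppose that $r$ is long for a leader $K^*$. By what we have just proved, $K$ hangs on a short blue port of $K^*$, which must be $b$. Then $K^*$ is a satellite of $K$, so it hangs on $r$. Now R3 applies to $K$, $K^*$, $b$ and $r$, a contradiction. \dia

\medskip
\noindent
An {\it allotment} $\alpha$ assigns each port of the remaining cells to one of its adjacent cells. Given $\alpha$, the {\it problem of a leader} $K$ is to find local colourings of the cells in its group and of its satellites, such that no long port of $K$ is used twice and no short port $q$ of $K$ is used by a cell other than $\alpha(q)$. Ports outside $\Pi(K)$ are ignored. The problem depends on at most two values of $\alpha$.

We can solve this problem in polynomial time. By Lemmas~\ref{l-key}(a) and~\ref{l-local}(b), a cell $K'\neq K$ uses either all or none of its red ports that are long for $K$, and the same holds for blue. So $K'$ is represented by a computable relation on two Boolean variables. For each of the formulas for $K$ in Lemma~\ref{l-local}(a), we obtain an instance of {\sc $2$-Satisfiability}.

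Call $\alpha$ {\it good} if the problem of every leader is solvable and every ungrouped cell has a local colouring that uses only ports allotted to it. A good allotment exists: give each port to the cell that uses it under $\varphi$, if there is one.

\medskip
\noindent
{\it Claim 2. A good allotment $\alpha$ yields local colourings that use no port twice.}

\medskip
\noindent
Fix a solution to the problem of each leader and use it for the cells in the group of that leader. Colour the ungrouped cells using only their allotted ports. Finally, if a cell $K'$ hangs on a port $r$ that is not long for any leader and $\alpha(r)=K'$, recolour $K'$ so that it uses only $r$.

A port $q$ that is not long for any leader can now be used only by $\alpha(q)$. So let $b$ be long for a leader $K$, and let $K'$ use $b$. Then $K'$ was not recoloured. It suffices to show that $K'$ also uses $b$ in the solution fixed for $K$. This is clear if $K'$ is in the group of $K$. Otherwise, by Claim~1, $K'$ hangs on a short port $r$ of $K$, and $\alpha(r)\neq K'$ as $K'$ was not recoloured. So in the solution fixed for $K$, the cell $K'$ avoids $r$ and therefore uses $b$. \dia

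\medskip
\noindent
{\it Claim 3. A good allotment can be found in polynomial time.}

\medskip
\noindent
Let $L_q$ be the list of cells adjacent to the port $q$. Repeatedly delete a cell from $L_q$ if, for some leader with short port $q$, no choice from the current lists that gives $q$ to this cell makes the problem of the leader solvable. Every good allotment respects the final lists. Leaders with at most one short port need no further attention.

Let $K$ be a leader with two short ports $r$ and $b$. By R1 and Lemma~\ref{l-local}(b), it needs $\alpha(r)=K$ or $\alpha(b)=K$. As no further deletion is possible, its problem is solvable for every choice from $L_r\times L_b$ in which exactly one value is $K$. Call $K$ {\it picky} if its problem is not solvable when both values are $K$. In that case, each cell in $(L_r\cup L_b)\setminus\{K\}$ is in the group of $K$ or is a satellite of $K$, since otherwise there would be a solution that leaves $r$ or $b$ unused and gives the other to $K$.

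A list $L_q$ contains at most two picky leaders for which $q$ is short. Indeed, if there were three, the first would be a satellite of the other two. By Lemma~\ref{l-key}(a), it would then have two short ports besides $q$, although it is thin.

Now take a variable $y_{q,K}$ for ``$\alpha(q)=K$'', which is false if $K\notin L_q$. For each port $q$, require that at most one of its variables is true, and that at least one is true if $|L_q|\leq 2$. For each leader $K$ with two short ports $r,b$, add the clause $y_{r,K}\vee y_{b,K}$, and also $\neg y_{r,K}\vee\neg y_{b,K}$ if $K$ is picky. For each ungrouped cell $K$, add its formula from Lemma~\ref{l-local}(c) and the binary clauses saying that a partner of $q$ in $K$ implies $y_{q,K}$. A good allotment shows that this $2$-CNF formula is satisfiable, and we compute a solution. If no variable of a port $q$ is true, then $|L_q|\geq 3$. We give $q$ to a cell of $L_q$ that is not a picky leader with short port $q$. This violates no clause, and the resulting allotment is good. \dia

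\medskip
\noindent
Claims~2 and~3 complete the proof. \qed
\end{proof}

\subsection{The Recursion}

\begin{theorem}\label{t-three}
\MC{} is solvable in $n^{O(\log n)}$ time for $S_{3,3,3}$-free graphs.
\end{theorem}

\begin{proof}
We describe a procedure that solves every correct task $(W,f)$ of a frame $(Y,g)$. After the initial phase we call it on $(V,g)$. As $g$ colours both roots, a solution of this task is a valid colouring.

Let $Z$ be the set of uncoloured vertices in complex cells. If $Z=\emptyset$, then there is no complex cell, and Lemma~\ref{l-pack} solves the task. Otherwise we apply Lemma~\ref{l-junction} to $G$ and $Z$.

First suppose that we obtain a set $X$ that splits $Z$. We install every vertex of $X$ and extend $f$ by the new colours. Each complex cell now lies in an old complex cell and in a component of $G-N[X]$. Hence Lemma~\ref{l-pack} gives at most $n$ correct tasks of size at most $0.99|Z|$, which we solve recursively.

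Now suppose that we obtain strips, pockets and junctions. For each pocket $C$ and each colour, we give that colour to all of $W\setminus C$, if $f$ permits, and recurse. If $N[C]$ is not monochromatic under $\varphi$ for some pocket $C$, then one of these tasks is correct. Indeed, $N(C)$ is monochromatic, say red, and the blue class is connected and meets $C$, so it lies inside $C$.

We may therefore assume that $\varphi$ gives each pocket the colour of its adjacent junction. For each strip $T$ and each colouring of the at most two junctions that it meets, we recurse on $W\cap T$, with $f$ extended by these colours if possible. We then choose colours for all junctions so that the corresponding call has succeeded for every strip, and so that the precoloured vertices of each pocket have the colour of its junction. This is an instance of {\sc $2$-Satisfiability}, and $\varphi$ shows that it has a solution. We combine the colourings of the strips and give each pocket the colour of its junction. All edges between different parts are then monochromatic, so we have solved the task.

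Each call makes a constant number of guesses, and thus $n^{O(1)}$ recursive calls. Sizes drop by a factor of $0.99$, so we may stop the recursion at depth $O(\log n)$. \qed
\end{proof}

\section{Hardness Results for H-Free Graphs}\label{s-hard}

As in~\cite{Fe23,LL26,LPR23}, we place small gadgets between two large cliques.

\begin{theorem}\label{t-hard}
\MC{} is \NP-complete for $\{3P_4,2S_{2,2,2}\}$-free graphs and for $3K_{1,3}$-free graphs.
\end{theorem}

\begin{proof}
Take a $3$-CNF formula with three distinct variables per clause. For each variable $x$, add a variable $\bar x$ and the clauses $x\vee\bar x$ and $\neg x\vee\neg\bar x$. We can then write each ternary clause with exactly one negative literal. Next, replace each occurrence of a negative literal $\neg x$ by $\neg z$, and add the clauses $\neg x\vee\neg y$ and $y\vee z$, where $y$ and $z$ are new. These steps preserve satisfiability.

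Our graph $G$ contains two disjoint cliques $R$ and $B$, each with at least three vertices. A variable $x$ with $i$ positive and $j$ negative occurrences gets a clique $Q_x$ on $\max\{i,j\}$ vertices, each of which has its own neighbour in $R$ and its own neighbour in $B$. We give distinct {\it terminals} to the occurrences of $x$, taken from $N(Q_x)\cap B$ for positive occurrences and from $N(Q_x)\cap R$ for negative ones. For each binary clause, we identify its two terminals. For each ternary clause with terminals $r\in R$ and $b_1,b_2\in B$, we add new vertices $r_0\in R$ and $b_0\in B$ and a gadget. We use the same kind of gadget throughout.
\begin{itemize}
\item {\it Gadget A} is a triangle $duu'$ with two further vertices $v,w$ and the edges $uv$, $uw$, $dr$, $db_0$, $vb_1$, $wb_2$.
\item {\it Gadget B} is a path $dvuw$ with the further edges $dr_0$, $db_1$, $vb_0$, $ur$, $wb_2$.
\end{itemize}
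If $R\cup B$ is monochromatic, then propagation gives all of $G$ that colour. So we may assume that $R$ is red and $B$ is blue. Each vertex of $Q_x$ then has a partner in $R\cup B$, so $Q_x$ is monochromatic. We read blue as true. The terminal of an occurrence of $x$ has a partner in $Q_x$ exactly if the literal is false. This enforces the binary clauses.

A gadget must contain a partner of $r$, $b_1$ or $b_2$, since otherwise $u$ is red while $v$ and $w$ are blue. Any one of the three suffices. For $r$, colour the gadget blue. For $b_1$, colour only $w$ blue. For $b_2$, colour only $v$ blue in gadget~A, and only $d$ and $v$ in gadget~B. So $G$ has a matching cut if and only if the formula is satisfiable.

The graph $G-(R\cup B)$ is $P_4$-free with gadget~A and claw-free with gadget~B. Among three pairwise anticomplete sets, one avoids $R\cup B$. Hence $G$ is $3P_4$-free or $3K_{1,3}$-free, respectively.

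Finally, use gadget~A and delete the vertices of degree~$1$ from $G-B$. These include all vertices $v,w$ and all one-vertex cliques $Q_x$. Each vertex of $R$ is left with at most one neighbour outside $R$, and every neighbourhood is now a union of two cliques. So no claw remains, and $G-B$ is $S_{2,2,2}$-free. As $B$ is a clique, $G$ is $2S_{2,2,2}$-free. \qed
\end{proof}

\noindent
Since $3P_4\ssi S_{4,4,4}$, Theorem~\ref{t-main} follows from Theorems~\ref{t-two}, \ref{t-three} and~\ref{t-hard}.

For every $H$, Lucke, Paulusma and Ries~\cite{LPR22} give a polynomial-time algorithm for $(H+P_3)$-free graphs that contain an induced $H$. Thus \MC{} for $(H+P_3)$-free graphs reduces in polynomial time to \MC{} for $H$-free graphs. In particular, our algorithms extend to $(sP_3+S_{3,3,3})$-free and $(sP_3+2K_{1,3})$-free graphs for every $s$.

\medskip
\noindent
{\it Proof of Corollary~\ref{c-finite}.}
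By Theorems~\ref{t-known} and~\ref{t-hard}, we may assume that $H$ is a $\{3P_4,3K_{1,3}\}$-free forest of paths and subdivided claws. Its components then have bounded size. A component with at least four vertices contains a $P_4$ or a claw, so there are at most four such components. Let $H'$ consist of these, or of a single vertex if there are none. There are finitely many possibilities for $H'$, and $H'\ssi H\ssi H'+sP_3$ for some $s$. \qed

\section{The Proof of Theorem~\ref{t-rich}}\label{s-rich}

We encode computations on a grid, as Feder and Vardi~\cite{FV98} did for fragments of existential second-order logic. The difficulty is that our class must also contain all subgraphs of the intended instances. We arrange that any missing edge creates a small matching cut, in the spirit of Graham's primitive graphs~\cite{Gr70} and of the minimally unsatisfiable formulas of Papadimitriou and Wolfe~\cite{PW88}. In this section, ``bounded'' means bounded in terms of $L$.

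\medskip
\noindent
{\bf Boards.}
Take a nondeterministic one-tape machine for $L$ whose computations on inputs of length $n$ all have the same space $a(n)>n$ and the same number $b(n)$ of configurations, where $a$ and $b$ are polynomially bounded and computable in time polynomial in $n$. A {\it rectangle} is a grid of {\it squares} whose bottom row is labelled by a word $w$ followed by padding symbols. The {\it type} of a square records its label and which of its four neighbours exist.

The Cook--Levin construction gives a finite set of tiles, a list of allowed tiles for each type, and horizontal and vertical compatibility rules, such that a rectangle can be tiled if and only if $w\in L$, the width is at least $a(|w|)$ and the height is at least $b(|w|)$. We add a {\it blank} tile that is compatible only with itself and is allowed everywhere except in a bottom-left corner. This changes nothing for rectangles.

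A {\it board} is a finite connected arrangement of squares, linked by right and up arcs, in which every ball of radius~$3$ is isomorphic to a ball in a rectangle, types included. The right and up maps of a board are injective and commute, and the sides of a board are straight. So a board with a bottom-left corner is a rectangle. Every other board can be tiled with blanks.

\medskip
\noindent
{\bf Patterns.}
A {\it pattern} $A\,|\,B$ is a pair of disjoint non-empty sets of variables. A colouring of the variables {\it violates} it if all of $A$ has one colour and all of $B$ has the other.

Give each square $c$ of a board the {\it main variables} $r_c$, $b_c$ and one variable for each tile. Write the tiling conditions as clauses on the tile variables, each assigned to a square. The {\it main patterns} of $c$ are the following:
\begin{itemize}
\item $\{r_c\}\,|\,\{r_{c'}\}$ and $\{b_c\}\,|\,\{b_{c'}\}$ for its right and upper neighbours $c'$;
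\item $\{x\}\,|\,\{r_c,b_c\}$ for each tile variable $x$ of $c$;
\item $A\cup\{r_c\}\,|\,B\cup\{b_c\}$ for each clause of $c$ with positive variables $A$ and negative variables $B$.
\end{itemize}
Consider a colouring that violates none of them. If $r_c$ and $b_c$ have the same colour, then the colouring is constant. Otherwise, reading the colour of $b_c$ as true, it satisfies all clauses. So the board can be tiled if and only if some non-constant colouring violates no main pattern.

\medskip
\noindent
{\bf Blocks.}
We replace each main pattern $A\,|\,B$ of $c$ by a {\it block}. Its {\it auxiliary variables} are $z$, $z'$ and two {\it copies} of each variable of $A\cup B$. The copies form sets $A^*$ and $B^*$. For $y\in A^*$ put $(y^+,y^-,T_y)=(z,z',A^*)$, and for $y\in B^*$ put $(y^+,y^-,T_y)=(z',z,B^*)$. Let the set $O$ contain one copy from each other block of $c$ and, for each adjacent square $c'$, one copy from the block of $\{x\}\,|\,\{r_{c'},b_{c'}\}$, where $x$ is the blank variable of $c'$. We make these choices so that they depend only on the type of $c$. The block has the following patterns, where $y$ ranges over its copies and $v$ is the main variable that $y$ copies.

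\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}l}
 & pattern & witness\\ \hline
P1 & $\{y\}\,|\,\{v,y^+\}$ & $\{y\}$\\
P2 & $\{y,y^-\}\,|\,\{v\}$ & $\{y,z,z'\}$\\
P3 & $\{y^+\}\,|\,\{y,y^-\}$ & $(T_y\setminus\{y\})\cup\{y^+\}$\\
P4 & $A^*\,|\,B^*$ & $A^*\cup\{z\}$\\
P5 & $\{z,z'\}\,|\,A^*\cup B^*\cup O$ & $\{z,z'\}$
\end{tabular}
\end{center}

\noindent
Suppose that no pattern of any block is violated. If $z$ and $z'$ had different colours, then P3 would give each $y$ the colour of $y^+$, violating P4. So they have the same colour. By P1 and P2, each copy has the colour of its main variable, and by P4 the main pattern is not violated. If all main variables have one colour, then by P5 so do all variables. Conversely, a colouring that violates no main pattern extends to the blocks: colour the copies like their main variables, and colour $z,z'$ like one of the copies.

The purpose of the blocks is the following property, which can be read off the table using $|A^*|,|B^*|\geq 2$. {\it If the witness of a pattern is coloured blue and all other variables are coloured red, then no other pattern of any block is violated.}

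\medskip
\noindent
{\bf The graph.}
A {\it wire} is a path in which every edge is put into a triangle with a new vertex. For a pattern $A\,|\,B$ of a block, take two rooted binary trees with leaf sets $A$ and $B$, and call their inner vertices {\it gates}. Join the two roots by a wire. Replace each tree edge by a {\it link}, which is a wire from the child to a new vertex, followed by a single edge to the parent. The result is the {\it gadget} of the pattern.

Let $\Gamma$ be the union of the gadgets, which share only their variables. It is connected and has bounded degree. We choose the wire lengths so that the length of a wire identifies the type of its square and its place in the construction for that square.

In an admissible colouring, wires are monochromatic and each gate has the colour of one of its children. So no pattern is violated, and the colouring is constant if it is constant on the variables. Conversely, if $A\,|\,B$ is not violated, then some leaves in $A$ and $B$ have the same colour. Copy this colour up to the roots and let every other gate copy one of its children. This colours the gadget without giving a partner to any variable. Hence {\it $\Gamma$ has a matching cut if and only if the board can be tiled}.

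\begin{lemma}\label{l-critical}
There is a constant $\tau$ with the following property. For every edge $e$ of the gadget of a pattern $\pi$, some set $S$ of at most $\tau$ vertices contains the witness of $\pi$, and the edges of $\Gamma-e$ that leave $S$ form a matching.
\end{lemma}

\begin{proof}
Colour the witness blue and all other variables red, and extend this to the other gadgets as above. In the gadget of $\pi$, give each tree the colour of its leaves. A wire or link with a missing edge can join ends of different colours with at most one bichromatic edge. For a link, this edge can be chosen away from the parent. So we are done if $e$ lies in the wire between the roots. If $e$ lies in a link, also change the colour of its parent gate and of all ancestors of that gate, along with the wires that lead up from them. Each of these gates then has exactly one partner. In both cases we obtain an admissible colouring of $\Gamma-e$. Let $S$ be its blue class. Gadgets without a blue variable are red, so $S$ has bounded size. \qed
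\end{proof}

\noindent
{\it Proof of Theorem~\ref{t-rich}.}
Choose constants $\rho\ll\rho'\ll k$. Let $\HH$ consist of the connected graphs on at most $k$ vertices that are not subgraphs of the graph $\Gamma$ of any rectangle. Mapping $w$ to the graph of the $a(|w|)\times b(|w|)$ rectangle reduces $L$ to \MC{} for $\HH$-subgraph-free graphs.

For the other direction, let $F$ be a connected $\HH$-subgraph-free graph. As $\HH$ contains a star, $F$ has bounded degree. If $F$ has at most $k$ vertices, or has a matching cut with at most $\tau$ vertices on one side, then we solve the instance directly. Assume that neither holds. We claim that each ball of radius $\rho$ in $F$ is isomorphic to a ball of radius $\rho$ in the graph of a rectangle.

Let $u\in V(F)$. The ball $F'$ of radius $\rho'$ around $u$ has at most $k$ vertices, so we may regard it as a subgraph of the graph $\Gamma$ of a rectangle. Suppose that a variable $y$ in the witness of a pattern $\pi$ lies in $F'$, at distance $d\leq\rho'-\tau$ from~$u$. Let $e$ be an edge of the gadget of $\pi$, let $S$ be as in Lemma~\ref{l-critical}, and let $C$ be the component of $F'[S\cap V(F')]$ that contains $y$. All edges of $F$ incident with $C$ lie in $F'$. One of them must be $e$, as otherwise $C$ would be a side of a matching cut of~$F$. So the whole gadget of $\pi$ lies in $F'$, within distance $d+\tau$ of $u$.

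Each gadget contains at most one main variable. Deleting the auxiliary variables from $\Gamma$ therefore leaves components of bounded size, and so $F'$ contains an auxiliary variable at bounded distance from $u$. By applying the previous paragraph to P1 and P5, we find in $F'$ all variables of its block and of the set $O$, and then all gadgets of the block. Through the sets $O$ we reach all blocks of the same square and of adjacent squares. After a number of steps that is bounded in terms of $\rho$, we have found every edge of $\Gamma$ within distance $\rho$ of $u$. This proves the claim.

The variables of $\Gamma$ are exactly the vertices in at least three triangles. So the wires can be recognised locally, and their lengths determine the role of each vertex, its square and the adjacent squares. For large $\rho$, the claim therefore shows that $F$ is the graph of a board, which we can compute in polynomial time. If the board is not a rectangle, then $F$ has a matching cut. If it is a rectangle with word $w$, then $F$ has a matching cut if and only if the rectangle is large enough and $w\in L$. This gives the reduction to $L$.

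For the induced version, forbid all graphs that contain a member of $\HH$ as a spanning subgraph. This defines the same class. \qed

\section{Conclusions}\label{s-con}

We separated the quasi-polynomial from the \NP-complete cases of \MC{} for $sS_{t,t,t}$-free graphs. We also showed that finitely many cases remain for one forbidden graph, whereas finite sets of forbidden graphs give every complexity in \NP.

The logarithm in our running time comes from carrying the guesses of each level of the recursion into all deeper levels.

\begin{open}
Is \MC{} polynomial-time solvable for $S_{3,3,3}$-free graphs?
\end{open}

\noindent
We have not completed the classification for a single graph $H$. Our algorithm depends on Lemma~\ref{l-key}(a), whose proof supplies a third leg of length~$3$ only.

\begin{open}
Settle the cases left by Corollary~\ref{c-finite}, starting with $H=S_{3,3,4}$.
\end{open}

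\noindent
Finally, the sets $\HH$ in Theorem~\ref{t-rich} are very large.

\begin{open}
Is there a dichotomy for \MC{} on $\{H_1,H_2\}$-free graphs, or on $H$-subgraph-free graphs for a single graph $H$?
\end{open}

\end{document}
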